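\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{deff}{Definition}
\newtheorem{theor}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{mytheor}{Theorem}
\renewcommand{\themytheor}{\Alph{mytheor}}

\DeclareMathOperator{\stab}{\mathbf{stab}}

\begin{document}

\title{A short proof that non-C*-simple groups admit non-free actions on their Poisson boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alpeev showed that every countable non-C*-simple group carries a symmetric probability measure of full support for which the action on the Poisson boundary is not essentially free. More precisely, almost every stabilizer meets every amenably-visible subset of the group. We give a short proof of the precise statement. It consists of a geometric series, a count inside a F{\o}lner set, and L\'evy's zero-one law.
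\end{abstract}

The purpose of this note is to simplify the proof of a theorem of Alpeev \cite{Al24}, which relates the stabilizers of points of the Poisson boundary to C*-simplicity. Recall that a group is {\em C*-simple} if its reduced C*-algebra is simple. The theorem is stated in terms of the following notion from \cite{Al24}.

\begin{deff}
A finite set $S \subset G$ is {\em amenably-visible} if there is an amenable subgroup $H$ of $G$ which meets $g^{-1} S g$ for every $g \in G$. We call such an $H$ a {\em witness} for $S$.
\end{deff}

Every conjugate of an amenably-visible set is amenably-visible, with the same witness. In this language, Kennedy's criterion \cite{Ke20} reads as follows.

\begin{theor}\label{thm: kennedy}
A discrete group $G$ fails to be C*-simple exactly when $G \setminus \{1_G\}$ contains an amenably-visible set.
\end{theor}

We prove the main theorem of \cite{Al24}. It is stated there for non-C*-simple groups, but this hypothesis plays no role in the proof and we omit it.

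\begin{mytheor}\label{thm: main}
Every countable group $G$ carries a symmetric probability measure $\nu$ of full support with the following property. For every amenably-visible set $S \subset G$, almost every point $\xi$ of the Poisson boundary $\partial(G,\nu)$ satisfies $\stab_G(\xi) \cap S \neq \varnothing$.
\end{mytheor}

\begin{cor}
If a countable group $G$ is not C*-simple and $\nu$ is as above, then almost every point of $\partial(G,\nu)$ has a non-trivial stabilizer.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm: main} to the set provided by Theorem \ref{thm: kennedy}.
\end{proof}

The corollary covers in particular Le Boudec's non-C*-simple groups with trivial amenable radical \cite{Bo17}. At the other extreme, in an amenable group every singleton is amenably-visible, and Theorem \ref{thm: main} becomes the theorem of Kaimanovich--Vershik \cite{KaVe83} and Rosenblatt \cite{Ro81} on the existence of a measure with trivial boundary. That theorem is not used below.

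The closest earlier work is the original proof \cite{Al24} and its extension to Baire-generic measures \cite{Al25}. Both proceed in three stages. First, heavy-tailed weights and a coupling argument yield a decomposition of high convolution powers of $\nu$. Next, the decomposition and the pigeonhole principle give a total variation estimate for the walk with an arbitrary initial distribution. Finally, a criterion modelled on the 0--2 law transfers this estimate to the boundary. Heavy tails, in the form of record times, also underlie the construction by Cascioli, Gilabert Vio and Silva \cite{CGS26} of boundaries in the space of amenable subgroups.

Here the three stages are replaced by Lemma \ref{lem: bound}, which is deduced directly from the stationarity equation. The saving comes from asking for less. The walk need not pass through a suitable F{\o}lner set with probability close to one. Any fixed positive probability will do, because a non-null subset of the boundary has translates of almost full measure. Consequently we can use geometric weights and a single F{\o}lner set for each $S$, and we never have to estimate the distance between two distributions of the walk.

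Several ingredients are borrowed. The inductive choice of F{\o}lner sets goes back to \cite{KaVe83}. Taking them inside the witnesses, adapted to finitely many conjugates of $S$, is Alpeev's idea, as is testing non-freeness on sets that are disjoint from their $S$-translates. The geometric series is the one in Willis's transformation of a random walk \cite{Wi90}; see \cite{Fo12} for its description by a stopping time. A reading of the Kaimanovich--Vershik construction in terms of stopping times is attributed to Forghani and Kaimanovich in \cite{BuKa20}. The property of translates mentioned above is Jaworski's strong approximate transitivity \cite{Ja94}.

\section{Notation}

For $S, K \subset G$ put $S^K = \{ g^{-1} s g : s \in S,\ g \in K \}$. The uniform probability measure on a finite non-empty set $F$ is denoted by $\lambda_F$. For a measure $\mu$ on $G$ we write $\check\mu(g) = \mu(g^{-1})$ and $\mu^{*0} = \delta_{1_G}$. If $G$ acts measurably on a space $B$ and $m$ is a finite measure on $B$, then $\mu * m = \sum_{g} \mu(g)\, gm$, where $gm(Q) = m(g^{-1}Q)$. This operation is associative, and monotone in both arguments. The measure $m$ is {\em $\nu$-stationary} if $\nu * m = m$. We say that $S$ {\em displaces} a set $Q \subset B$ if $Q \cap sQ = \varnothing$ for all $s \in S$.

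Amenability enters only through F{\o}lner's criterion \cite{Fo55}: if $T$ is a finite subset of an amenable group $H$, then there is a finite non-empty $F \subset H$ such that $\lvert F \cup hF \rvert \leq \frac32 \lvert F \rvert$ for all $h \in T$.

\section{Construction}\label{sec: construction}

Since $G$ is countable, its amenably-visible sets can be listed as $S_2, S_3, \ldots$, with repetitions allowed. Let $H_n$ be a witness for $S_n$. Let $\beta_1$ be any probability measure of full support on $G$. Suppose that $n \geq 2$ and that probability measures $\beta_1, \ldots, \beta_{n-1}$ have been chosen. Put
\[
\alpha_n = \sum_{k=1}^{n-1} 3^{-k} (\beta_k + \check\beta_k),
\qquad
\rho_n = 3^{-n} \sum_{j=0}^{\infty} \alpha_n^{*j}.
\]
The total mass of $\alpha_n$ is $1 - 3^{1-n}$, so the total mass of $\rho_n$ is $1/3$. We can therefore choose
\begin{enumerate}
\item a finite set $K_n \subset G$ with $\rho_n(K_n) \geq 1/4$;
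\item a finite non-empty set $F_n \subset H_n$ with $\lvert F_n \cup hF_n \rvert \leq \frac32 \lvert F_n \rvert$ for all $h \in S_n^{K_n} \cap H_n$.
\end{enumerate}
Set $\beta_n = \lambda_{F_n}$. This completes the induction, and
\[
\nu = \sum_{n=1}^{\infty} 3^{-n} (\beta_n + \check\beta_n)
\]
is a symmetric probability measure of full support on $G$.

\begin{lem}\label{lem: bound}
Let $m$ be a $\nu$-stationary probability measure on a measurable $G$-space $B$. If a measurable set $Q \subset B$ is displaced by some amenably-visible set, then $m(Q) \leq 15/16$.
\end{lem}

\begin{proof}
Let $S_n$ displace $Q$. Since $\nu \geq \alpha_n + 3^{-n} \lambda_{F_n}$, stationarity gives
\[
m \geq 3^{-n} \lambda_{F_n} * m + \alpha_n * m .
\]
Substituting this inequality repeatedly into its own last term, we get $m \geq 3^{-n} \sum_{j < J} \alpha_n^{*j} * \lambda_{F_n} * m$ for every $J$. Hence $m \geq \rho_n * \lambda_{F_n} * m$, and in particular
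\begin{equation}\label{eq: domination}
m(B \setminus Q) \geq \sum_{g \in K_n} \rho_n(g) \int_B \frac{\lvert \{ x \in gF_n : x\xi \notin Q \} \rvert}{\lvert F_n \rvert} \, dm(\xi).
\end{equation}

Fix $g \in K_n$ and $\xi \in B$, and let $A = \{ x \in gF_n : x\xi \in Q \}$. As $H_n$ is a witness, there is $s \in S_n$ such that $h = g^{-1} s g \in H_n$. The sets $A$ and $sA$ are disjoint, because $Q$ and $sQ$ are. Both lie in $gF_n \cup sgF_n = g(F_n \cup hF_n)$, so $2 \lvert A \rvert \leq \frac32 \lvert F_n \rvert$. Thus the integrand in \eqref{eq: domination} is at least $1/4$ everywhere, and $m(B \setminus Q) \geq \rho_n(K_n)/4 \geq 1/16$.
\end{proof}

\section{Stabilizers meet amenably-visible sets}

Let $Z_i = X_1 \cdots X_i$ be the random walk whose increments $X_i$ are independent with law $\nu$. The Poisson boundary $\partial(G,\nu)$ is the space of ergodic components of the time shift on the space of paths; see \cite{KaVe83}. We realize it, as usual, as a standard Borel $G$-space. Denote by $Z_\infty$ the boundary point of the path and by $m$ its law. The map from paths to boundary points is shift-invariant and $G$-equivariant, so the conditional law of $Z_\infty$ given $Z_1, \ldots, Z_i$ is $Z_i m$. This has two classical consequences. Taking $i = 1$ shows that $m$ is $\nu$-stationary. Next, for a Borel set $Q$, L\'evy's zero-one law gives $m(Z_i^{-1} Q) \to \mathbf{1}_Q(Z_\infty)$ almost surely, and so
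\begin{equation}\label{eq: sat}
m(Q) > 0 \quad \Longrightarrow \quad \sup_{x \in G} m(xQ) = 1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\nu$ be the measure of Section \ref{sec: construction} and let $S$ be amenably-visible. Suppose that $S$ displaces a Borel set $Q \subset \partial(G,\nu)$. For every $x \in G$ the translate $xQ$ is displaced by the amenably-visible set $xSx^{-1}$, so $m(xQ) \leq 15/16$ by Lemma \ref{lem: bound}. By \eqref{eq: sat}, $Q$ is null.

It remains to cover the points $\xi$ with $\stab_G(\xi) \cap S = \varnothing$ by countably many Borel sets displaced by $S$. Fix a countable algebra of Borel sets that separates points. Given such a point $\xi$, choose for each $s \in S$ a set $U_s$ in this algebra with $\xi \in U_s$ and $s\xi \notin U_s$. Then $Q = \bigcap_{s \in S} (U_s \setminus s^{-1} U_s)$ contains $\xi$. It is displaced by $S$, since $Q \subset U_s$ and $sQ \cap U_s = \varnothing$ for each $s \in S$. As $S$ is finite, only countably many sets $Q$ arise in this way.
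\end{proof}

\end{document}
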